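\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\sa}{s_{\rm as}}
\newcommand{\amin}{a_{\min}}

\begin{document}

\title{Exact memory requirement for the equivalence of asynchronous and delayed coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coupled maps can synchronize at a fixed point that is unstable for the isolated map, either when they are updated one at a time or when they interact with a delay. For logistic maps on a ring, Gonz\'alez-Avella and Anteneodo found that an interpolated delay of half a time step gives the same stability domain as the asynchronous updating. How general is this coincidence? We give the exact answer for every symmetric network, coupling strength and smooth one-dimensional map. No delay kernel is stable outside the asynchronous domain. Delays of at most $m$ steps can reproduce that domain if and only if the critical steepness of the asynchronous lattice is below $\cot^2[\pi/(2m+4)]$, with equality allowed for $m=1$. We obtain the weights in closed form. The half-step rule is the first member of this family, and it can fail for any map steeper than the logistic one. On a ring with interactions decaying as $r^{-\alpha}$, the required memory diverges as $(\alpha-1)^{-1/2}$.
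\end{abstract}

\maketitle

\section{Introduction}

Interacting chaotic units often settle into a common motion, and sometimes into a common state of rest \cite{Pikovsky}. Coupled map lattices (CMLs) are among the simplest systems in which this can be studied analytically \cite{Kaneko}. Their behavior depends on the local map and on the network, and also on how the exchange of information is timed.

Two departures from the parallel updating are known to suppress chaos. One is to update the sites in random sequence \cite{Lumer,Abramson,Mehta}. The stability boundary of the resulting uniform fixed point was obtained in Ref.~\cite{AFS} by a heuristic cancellation argument. The other is to delay the interactions, for which the fixed point has been studied with a common delay \cite{Atay} and with random delays \cite{Masoller,Gong}.

Gonz\'alez-Avella and Anteneodo \cite{GA} connected the two mechanisms. They coupled logistic maps on a ring through the average of the last two states. The stability domain of this delayed lattice coincided with the heuristic and numerical domain of the asynchronous one, for every range of the interactions. They proposed this equivalence as a framework for general unimodal maps and couplings. It remained to be determined when the equivalence holds, and what should replace the two-state average when that rule fails.

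In this work we settle both questions. We find a necessary and sufficient condition for delays of at most $m$ steps to reproduce the asynchronous stability domain, and we construct delays that do so. The condition yields an exact relation between the range of the interactions and the memory. We also extend the equivalence to nonuniform stationary states and obtain the mean-square boundary for random integer delays.

Two known tools enter the argument. The asynchronous case rests on the energy identity behind the Ostrowski--Reich theorem for relaxation methods \cite{Reich,Ostrowski}, whose randomized use is also standard \cite{LL}. The constant $\cot^2[\pi/(2m+4)]$ was found by Dmitrishin, Khamitova and coworkers \cite{DK,DHKKS} for the delayed feedback control of a \emph{single} map, where the optimal coefficients are those of a Suffridge polynomial \cite{Suffridge}. A lattice poses a further problem: its local term is not delayed, and one kernel must stabilize modes with eigenvalues of both signs, up to the asynchronous boundary. We solve it by decomposing the Suffridge polynomial into half-step averages with positive weights.

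\section{The Model}
\label{sec:model}

We take $N\ge2$ maps coupled through
\begin{equation}
x^i\mapsto \kappa f(x^i)+\epsilon\sum_j A_{ij}f(x^j),
\qquad \kappa\equiv1-\epsilon,\quad 0<\epsilon\le1 .
\label{cml}
\end{equation}
The matrix $\mathbf A$ is symmetric and nonnegative, with zero diagonal and unit row sums. Its eigenvalues $a$ lie in $[-1,1]$, include $a=1$, and add up to zero. Hence the smallest one, $\amin$, is negative. Our main example is the ring of Ref.~\cite{GA}, with $N$ odd and $A_{ij}=A(r)=r^{-\alpha}/\eta$. Here $r$ is the distance between $i$ and $j$, $\alpha\ge0$, and $\eta$ is the normalization.

In the \emph{asynchronous} updating, Eq.~(\ref{cml}) is applied to one site at a time, drawn uniformly and independently. Updating one site of a uniform state $x$ turns that site into $f(x)$. Therefore the only states that remain completely synchronized (CS) are the fixed points $x^\star=f(x^\star)$. We assume that $f$ is continuously differentiable and write
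\begin{equation}
f'(x^\star)=-s ,
\end{equation}
calling $s$ the steepness. The logistic map $4x(1-x)$ has $s=2$ at $x^\star=3/4$.

In the \emph{delayed} dynamics with memory $m$, all sites are updated together according to
\begin{equation}
x^i_{t+1}=\kappa f(x^i_t)+\epsilon\sum_jA_{ij}f(\hat x^j_t),
\qquad
\hat x_t=\sum_{l=0}^m p_l\,x_{t-l},\qquad \sum_{l=0}^m p_l=1 .
\label{delayed}
\end{equation}
We call $K(z)=\sum_lp_lz^l$ the kernel. The half-step rule of Ref.~\cite{GA} is $K=(1+z)/2$. Our impossibility results allow arbitrary real weights, while the kernels that we construct have $p_l\ge0$.

A state is called \emph{stable} if all solutions of the linearized dynamics tend to zero, with probability one in the asynchronous case. Substituting a deviation proportional to $z^{-t}$ in the linearization of Eq.~(\ref{delayed}), we see that $x^\star$ is stable exactly when
\begin{equation}
\chi_a(z)=1+s\,[\kappa z+\epsilon a\,zK(z)]
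\label{chi}
\end{equation}
has no zero in $|z|\le1$, for every eigenvalue $a$. For given $\mathbf A$ and $\epsilon$, a kernel is \emph{equivalent} to the asynchronous updating if, for every $s$, the fixed point is stable in both schemes or in neither.

For kernels with $p_l\ge0$, only $s>0$ needs attention. If $-1<s\le0$, both linearized schemes contract the maximum norm. If $s\le-1$, neither is stable: $\chi_1(1)\le0<\chi_1(0)$, and in the asynchronous case the deviation $(1,\dots,1)$ never decreases.

\section{Results}

\subsection{Synchronous updating}

The parallel updating, $K=1$, serves as a baseline. Its uniform mode has $\chi_1=1+sz$, so no network stabilizes a fixed point with $s\ge1$.

We also record the lower edge of the spectrum of the ring, $a_k=2\sum_{r<N/2}A(r)\cos(2\pi kr/N)$. As $N\to\infty$,
\begin{equation}
\amin\to-(1-2^{1-\alpha})\quad(\alpha>1),\qquad \amin\to0\quad(\alpha\le1).
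\label{amin}
\end{equation}
For $\alpha>1$ the sums converge uniformly to $\sum_r r^{-\alpha}\cos(r\theta)/\zeta(\alpha)$. This is smallest at $\theta=\pi$, because $r^{-\alpha}$ is a positive mixture of sequences $y^r$ with $0<y<1$, and each $\sum_ry^r\cos r\theta$ is smallest there.

For $\alpha\le1$, complete the couplings around the ring by $A(0)=2/\eta$. Their second differences $\Delta(r)$ add up to zero and are nonnegative for $r\ne0$. With $\theta=2\pi k/N$,
\[
(2-2\cos\theta)(a_k+2/\eta)=\sum_{r\ne0}\Delta(r)(1-\cos r\theta)\ge0 .
\]
Thus $\amin\ge-2/\eta\to0$.

\subsection{Asynchronous updating}
\label{sec:async}

\emph{For $s>0$, the fixed point is stable if and only if $s<\sa$, where}
\begin{equation}
1/\sa=\max\{\,1-\epsilon,\ \epsilon(1-\amin)-1\,\}.
\label{sas}
\end{equation}
Note that $\sa\ge1$. For $s=2$, this is the window $1/2<\epsilon<3/[2(1-\amin)]$ of Refs.~\cite{AFS,GA}.

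To derive it, let $\mathbf u$ be the deviation from $x^\star$ and put $\mathbf M=(s^{-1}+\kappa)\mathbf I+\epsilon\mathbf A$. An update of site $i$ replaces $u^i$ by $u^i-s(\mathbf{Mu})^i$. Since $M_{ii}=s^{-1}+\kappa$, the energy $E=\mathbf u^T\mathbf{Mu}$ changes by
\begin{equation}
\Delta E=-s(1-s\kappa)\,[(\mathbf{Mu})^i]^2 .
\label{energy}
\end{equation}
The condition $s<\sa$ says that $s\kappa<1$ and $\mathbf M$ is positive definite. In that case, averaging over $i$ gives $\langle\Delta E\rangle\le-s(1-s\kappa)\mu E/N$, where $\mu>0$ is the least eigenvalue of $\mathbf M$. Hence $E$ decays exponentially in mean. Being monotone, it also tends to zero with probability one.

If $s\kappa\ge1$, then $E$ never decreases, so a deviation on a single site, which has $E>0$, cannot decay. If $s\kappa<1$ and $\mathbf M$ has a negative eigenvalue, a deviation with $E<0$ cannot decay. Finally, a null vector of $\mathbf M$ is stationary. This exhausts the cases.

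\subsection{Delayed dynamics}
\label{sec:main}

For $m\ge1$, define
\begin{equation}
n=m+2,\qquad \psi=\frac{\pi}{n},\qquad s_m=\cot^2\frac{\psi}{2},\qquad \rho=\frac1{s_m},
\end{equation}
so that $s_1=3$ and $s_2=3+2\sqrt2$. Our main result holds for every $\mathbf A$ and $\epsilon$, and has three parts.

(i) \emph{No kernel, of any memory, is stable for $s\ge\sa$.}

(ii) \emph{A kernel of memory $m$ equivalent to the asynchronous updating exists if and only if}
\begin{equation}
\sa<\cot^2\frac{\pi}{2m+4},
\label{main}
\end{equation}
\emph{or else $m=1$ and $\sa=3$. An equivalent kernel is then given by Eq.~(\ref{kernel}) below, with $\kappa+\epsilon\gamma=1/\sa$.}

(iii) \emph{In all cases, the supremum over kernels of memory $m$ of the first positive steepness at which stability is lost equals $\min\{\sa,s_m\}$.}

The kernel mixes the present state with an average of past half-step states:
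\begin{equation}
\hat x_t=\gamma x_t+(1-\gamma)\sum_{l=0}^{m-1}q_l\,\frac{x_{t-l}+x_{t-l-1}}{2},
\qquad 0\le\gamma\le1,
\label{kernel}
\end{equation}
with
\begin{equation}
q_l=\frac{2\tan\psi}{n}\,B_{m-l},\qquad
B_r=\frac{r\sin[(r+\frac12)\psi]}{2\cos(\psi/2)}+\frac{\sin r\psi}{4\cos^2(\psi/2)} .
\label{weights}
\end{equation}
For $m=1$ we have $q_0=1$, and $\gamma=0$ gives the half-step rule. For $m=2$, $q_0=1-\sqrt2/4$ and $q_1=\sqrt2/4$.

\subsubsection{Delays never improve on asynchrony}

If $s\ge\sa$, either $1+s(\kappa+\epsilon\amin)\le0$ or $s\kappa\ge1$. In the first case $\chi_{\amin}(1)\le0$. In the second, we average $\chi_a(-1)=1-s\kappa-s\epsilon aK(-1)$ over the spectrum. Since ${\rm tr}\,\mathbf A=0$, the average is $1-s\kappa\le0$, so $\chi_a(-1)\le0$ for some $a$. Because $\chi_a(0)=1$, in both cases some $\chi_a$ has a zero in $[-1,1]$. This proves (i).

\subsubsection{Decomposition into half steps}

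Consider the normalized Suffridge polynomial \cite{Suffridge,DHKKS}
\begin{equation}
\Lambda(z)=\frac{2\tan(\psi/2)}{n}\sum_{j=1}^{n-1}(n-j)\sin(j\psi)\,z^j .
\end{equation}
Pairing $j$ with $n-j$ and using $\sum_{j=1}^{n-1}\sin j\psi=\cot(\psi/2)$ gives $\Lambda(1)=1$. In terms of the Fej\'er kernel $\Phi(\theta)=\sin^2(n\theta/2)/[n\sin^2(\theta/2)]$, we have for $0\le\theta\le\pi$
\begin{equation}
{\rm Im}\,\Lambda(e^{i\theta})
=\frac{\tan(\psi/2)}2\,[\Phi(\theta-\psi)-\Phi(\theta+\psi)]
=\frac{2(1-\cos\psi)\sin\theta\,\cos^2(n\theta/2)}{n(\cos\theta-\cos\psi)^2}\ge0 .
\label{im}
\end{equation}

The numbers $B_r$ are positive for $1\le r\le n-1$. By the sum-to-product formula they satisfy
\begin{equation}
B_0=0,\qquad B_r+B_{r-1}=r\sin r\psi,\qquad B_{n-1}=\frac n2\tan\frac\psi2 .
\end{equation}
Substituting $(n-j)\sin j\psi=B_{n-j}+B_{n-j-1}$ in $\Lambda$, we obtain
\begin{equation}
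\Lambda(z)=\rho z+(1-\rho)F(z),\qquad F(z)=z\,\frac{1+z}2\sum_{l=0}^{m-1}q_lz^l .
\label{split}
\end{equation}
Setting $z=1$ shows that the positive weights $q_l$ add up to one. Consequently
\begin{equation}
|F(z)|\le\tfrac12|1+z|\qquad\mbox{on }|z|=1 .
\label{small}
\end{equation}
The kernel (\ref{kernel}) is $zK(z)=\gamma z+(1-\gamma)F(z)$.

\subsubsection{Stability of all modes}

Let $b=\kappa+\epsilon\gamma$, which can take any value in $[\kappa,1]$. Assume that $b>\rho$, or that $m=1$ and $b=\rho$. We show that, for $s>0$ and $-1\le a\le1$,
\begin{equation}
sb<1\ \mbox{ and }\ \chi_a(1)>0\quad\Longrightarrow\quad\chi_a(z)\ne0\ \mbox{ for }|z|\le1 .
\label{lemma}
\end{equation}

For $a>0$, Eq.~(\ref{split}) gives
\begin{equation}
\chi_a(z)=1+s(1-a)\kappa z+sa\,\frac{(b-\rho)z+(1-b)\Lambda(z)}{1-\rho}.
\end{equation}
By Eq.~(\ref{im}), ${\rm Im}\,\chi_a(e^{i\theta})>0$ for $0<\theta<\pi$. This also holds for $m=1$ and $b=\rho$, since then ${\rm Im}\,\Lambda=\frac23\sin\theta(1+\cos\theta)$. At the end points, $\chi_a(1)>0$ and $\chi_a(-1)=1-s[(1-a)\kappa+ab]\ge1-sb>0$. The image of the unit circle therefore avoids $(-\infty,0]$, and the argument principle excludes zeros in the disk.

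For $a\le0$, write
\begin{equation}
\chi_a(z)=1+dz-hF(z),\qquad d=s(\kappa+\epsilon a\gamma),\quad h=s\epsilon|a|(1-\gamma).
\end{equation}
The hypotheses give $0\le h<1+d$ and $d\le s\kappa<1$, so $|d|<1$. On the unit circle,
\begin{equation}
4|1+dz|^2=(1+d)^2|1+z|^2+(1-d)^2|1-z|^2>h^2|1+z|^2\ge4|hF(z)|^2,
\end{equation}
where the last step is Eq.~(\ref{small}). Since $1+dz$ has no zero in the closed disk, Rouch\'e's theorem shows that $\chi_a$ has none either. This proves (\ref{lemma}).

For $0<s<\sa$, the condition $\chi_a(1)>0$ holds on the whole spectrum. The choice $b=1/\sa$, together with (i), thus proves the ``if'' part of (ii). When $\sa\ge s_m$, any $b$ slightly above $\rho$ gives stability for $0<s<1/b$. So the value in (iii) is approached in every case.

\subsubsection{Shorter memories fail}

The uniform mode has $\chi_1=1+sL(z)$, where $L$ is a real polynomial of degree at most $n-1$, with $L(0)=0$ and $L(1)=1$. For any such polynomial,
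\begin{equation}
1+sL(z)\ne0\ \mbox{ for all }|z|\le1,\ 0\le s\le S\quad\Longrightarrow\quad S<s_m .
\label{DKbound}
\end{equation}
This is the bound of Refs.~\cite{DK,DHKKS}. We give a short derivation, which also decides the borderline case $\sa=s_m$.

By hypothesis, $P=1+SL$ avoids $(-\infty,0]$ on the closed disk. Its phase $\varphi(\theta)=\arg P(e^{i\theta})$ is then continuous, with $|\varphi|<\pi$ and $\varphi(0)=\varphi(\pi)=0$. The polynomial $U(z)=P(z)+z^nP(1/z)$ is monic of degree $n$, and
\[
U(e^{i\theta})=2e^{in\theta/2}\,|P(e^{i\theta})|\cos[n\theta/2-\varphi(\theta)] .
\]
The argument of the cosine runs from $0$ to $n\pi/2$ on $[0,\pi]$. So it takes the values $(j-\frac12)\pi$, for $j=1,\dots,J=\lfloor n/2\rfloor$, at distinct points $\theta_j\in(0,\pi)$, and
\begin{equation}
\theta_j=(2j-1)\psi+2\varphi(\theta_j)/n<(2j+1)\psi .
\label{theta}
\end{equation}
The points $e^{\pm i\theta_j}$, together with $-1$ when $n$ is odd, are all the zeros of $U$. We factorize $U(1)=2P(1)$ and divide by the same expression for $P\equiv1$, whose angles are $(2j-1)\psi$. This gives
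\begin{equation}
1+S=\prod_{j=1}^J\frac{\sin^2(\theta_j/2)}{\sin^2[(2j-1)\psi/2]}<\frac1{\sin^2(\psi/2)}=1+s_m .
\label{product}
\end{equation}
Here we bounded the numerators by Eq.~(\ref{theta}) for $j<J$, and by $1$ for $j=J$, after which the product telescopes. This proves (\ref{DKbound}) and completes (iii). It also excludes equivalence when $\sa>s_m$.

It remains to exclude $\sa=s_m$ for $m\ge2$. An equivalent kernel would allow $S\uparrow s_m$, and the limit $P=1+s_mL$ would avoid $(-\infty,0)$ on the closed disk. Equation (\ref{product}) forces $\theta_j\to(2j+1)\psi$ for $j<J$, and $\theta_J\to\pi$. By Eq.~(\ref{theta}), the corresponding phases tend to $\pi$ for $j<J$, and to $\pi/2$ or $\pi$ for $j=J$. Since $P$ is never negative and $P(-1)$ is real, $P$ must vanish at all these limit points.

Hence $P$ is divisible by $(1+z^n)/(1-2z\cos\psi+z^2)$. The quotient has degree at most one, and the values $P(0)=1$ and $P(1)=1+s_m$ fix it to be $1+z$. Therefore
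\[
P(e^{i\theta})=e^{i(n-1)\theta/2}\,\frac{2\cos(\theta/2)\cos(n\theta/2)}{\cos\theta-\cos\psi}.
\]
For $n\ge4$, the angle $\theta=2\pi/(n-1)$ lies between $\psi$ and $3\psi$, and $P$ is negative there. This contradiction completes (ii).

\subsection{Memory, steepness and interaction range}

We first locate the limits of the half-step rule. Its polynomial is $\chi_a=1+s(\kappa+\epsilon a/2)z+(s\epsilon a/2)z^2$. This has no zero in the closed disk exactly when $\chi_a(\pm1)>0$ and $s\epsilon|a|<2$. The rule is therefore stable if and only if
\begin{equation}
s<\sa\qquad\mbox{and}\qquad s\epsilon<2 .
\label{half}
\end{equation}
For the logistic map the second condition is automatic when $\epsilon<1$, which proves the coincidence reported in Ref.~\cite{GA}. For $s>2$ it is a real restriction.

As an example, the unimodal Ricker map $f(x)=xe^{4(1-x)}$ has $s=3$. With all-to-all coupling and $N\ge5$, the asynchronous lattice is stable for $2/3<\epsilon\le1$. No kernel of memory one is stable for any $\epsilon$, because a stable quadratic has $\chi_1(1)<4$, whereas here $\chi_1(1)=4$. Memory two restores the equivalence, according to the first of the following three consequences.

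(a) \emph{For a given map, the asynchronous phase diagram can be reproduced for all $\epsilon$, by network-independent kernels of memory $m$, if and only if $s<s_m$.}

For sufficiency, fix $b_0\le1$ with $\rho<b_0<1/s$ and use $b=\max\{\kappa,b_0\}$ in (\ref{lemma}). For necessity, set $\epsilon=1$ and take $0<a<1$. Consider two groups of $G$ sites, with weights $(1+a)/(2G-2)$ within groups and $(1-a)/(2G)$ between them. The spectrum consists of $1$, $a$ and $-(1+a)/(2G-2)$, so the asynchronous lattice is stable for large $G$. Hence $1+saL$ has no zero in the closed disk for any $a\in[0,1]$, and (\ref{DKbound}) gives $s<s_m$.

(b) \emph{For a given $\epsilon$, one kernel of memory $m$ is equivalent on all networks if and only if}
\begin{equation}
\epsilon<1-\tan^2\frac{\pi}{2m+4},
\end{equation}
\emph{with equality allowed for $m=1$.}

Sufficiency follows from (\ref{lemma}) with $\gamma=0$, since $\sa\le1/\kappa$. Necessity follows from (ii), since large all-to-all networks have $\sa=1/\kappa$ when $\epsilon<1$, and $\sa=N-1$ when $\epsilon=1$. The thresholds for $m=1,2,3$ are $2/3$, $2\sqrt2-2$ and $2/\sqrt5$.

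(c) \emph{For a given network, equivalent kernels of memory $m$ exist for all $\epsilon$ if and only if}
\begin{equation}
(1-\amin)\cos\frac{\pi}{m+2}>1,
\label{range}
\end{equation}
\emph{with equality allowed for $m=1$.}

Indeed, the maximum of $\sa$ over $\epsilon$ is $1+2/|\amin|$, while $s_m=(1+\cos\psi)/(1-\cos\psi)$.

On large rings, Eqs.~(\ref{amin}) and (\ref{range}) show that memory $m$ suffices for $\alpha>\alpha_m$ and fails for $\alpha<\alpha_m$, where
\begin{equation}
\alpha_m=-\log_2\Bigl[1-\frac1{2\cos[\pi/(m+2)]}\Bigr].
\end{equation}
Thus $\alpha_1=\infty$, $\alpha_2\simeq1.77$, $\alpha_3\simeq1.39$ and $\alpha_4\simeq1.24$. As $\alpha\downarrow1$, the least memory grows as
\begin{equation}
m\sim\frac{\pi}{\sqrt{2(\alpha-1)\ln2}} .
\end{equation}
For $\alpha\le1$, no fixed memory serves all maps, couplings and sizes.

\subsection{Random delays}

The weights $p_l$ can also be read as probabilities. On the ring, replace $\hat x^j_t$ in Eq.~(\ref{delayed}) by $x^j_{t-\tau_{ij}}$. The integer $\tau_{ij}$ is drawn with law $p_l$, independently for each ordered pair and time step. Let $\nu=\sum_jA_{ij}^2$.

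\emph{The linearized dynamics decays in mean square if and only if the kernel $K$ is stable and}
\begin{equation}
s^2\epsilon^2\nu\,\frac1N\sum_kV(a_k)<1,\qquad
V(a)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{1-|K(e^{i\theta})|^2}{|\chi_a(e^{i\theta})|^2}.
\label{ms}
\end{equation}

The mean deviation follows the deterministic linearized dynamics, so $K$ must be stable. Each random step equals the deterministic one plus kicks $\xi^i_t$. Given the past, these are centered and independent, with variances $s^2\epsilon^2\sum_jA_{ij}^2w^j_t$, where
\[
w^j_t=\sum_lp_l(u^j_{t-l})^2-\Bigl(\sum_lp_lu^j_{t-l}\Bigr)^2 .
\]
Distinct kicks are uncorrelated. By translation invariance, a unit kick at any site at time $t'$ contributes the same amount $W_{t-t'}\ge0$ to $\sum_jw^j_t$. Therefore $D_t=\langle|\boldsymbol\xi_t|^2\rangle$ obeys
\[
D_t=D^0_t+s^2\epsilon^2\nu\sum_{t'<t}W_{t-t'}D_{t'} ,
\]
where $D^0_t\ge0$ comes from the mean. Both $D^0$ and $W$ decay exponentially, and Parseval's identity gives $\sum_tW_t=N^{-1}\sum_kV(a_k)$. A suitable initial history makes $D^0$ nonzero, unless the delay is deterministic, in which case $V=0$. By the renewal theorem \cite{Feller}, $D_t\to0$ exactly when (\ref{ms}) holds. Finally, $\langle|\mathbf u_{t+1}|^2\rangle$ is at least $D_t$, and equals a decaying term plus the convolution of $D$ with a summable sequence. This proves the criterion.

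For $\alpha\le1$ we have $\nu\le1/\eta\to0$ and $\amin\to0$. For the kernel (\ref{kernel}) with $b>\rho$ and $sb<1$, statement (\ref{lemma}) makes $V$ bounded on a neighborhood of $[0,1]$ within $[-1,1]$. So the optimal kernels also work as random integer delays, once $N$ is large.

For the binary delays $p_0=p_1=1/2$ of Ref.~\cite{GA}, the integral is $V=1/[(2-s\epsilon a)(1-s\kappa)]$. With logistic maps, the criterion within the domain (\ref{half}) becomes
\begin{equation}
2\epsilon^2\nu\,\frac1N\sum_k\frac1{1-\epsilon a_k}<2\epsilon-1 .
\end{equation}
The average is at least $1$, by convexity. For $\alpha>1$, $\nu$ tends to $\zeta(2\alpha)/[2\zeta(\alpha)^2]>0$, so a strip above $\epsilon=1/2$ is lost. For nearest neighbors, $\nu=1/2$ and the whole window disappears. In the mean-square sense and for $N\to\infty$, the crossover seen numerically near $\alpha=1$ in Ref.~\cite{GA} is thus located exactly at $\alpha=1$.

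\subsection{Other stationary and periodic states}

The two schemes have the same stationary states, uniform or not. Consider one with slopes $-s_i<0$, and take the kernel (\ref{kernel}) with $b>\rho$ and $bs_i<1$ for all $i$.

\emph{This state is stable in either scheme if and only if $\mathbf M={\rm diag}(1/s_i)+\kappa\mathbf I+\epsilon\mathbf A$ is positive definite.}

In the variables $v^i=s_iu^i$, Eq.~(\ref{energy}) holds with $s_i$ in place of $s$, and the argument of Sec.~\ref{sec:async} applies. The delayed dynamics is stable when
\[
\mathbf H(z)={\rm diag}(1/s_i)+\kappa z\mathbf I+\epsilon zK(z)\mathbf A
\]
is nonsingular in $|z|\le1$. For real $z$ this matrix is symmetric, with $\mathbf H(0)$ positive definite and $\mathbf H(1)=\mathbf M$. If $\mathbf M$ is not positive definite, $\mathbf H$ is therefore singular somewhere in $(0,1]$.

Conversely, let $\mathbf M$ be positive definite and suppose that $\mathbf H(z)\mathbf v=0$, with $|\mathbf v|=1$ and $|z|\le1$. Define $1/s=\sum_i|v^i|^2/s_i>b$ and $a=\mathbf v^\dagger\mathbf{Av}\in[-1,1]$. Then $\chi_a(z)=0$ and $\chi_a(1)=s\,\mathbf v^\dagger\mathbf{Mv}>0$, contradicting (\ref{lemma}).

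The equivalence does not extend to all attractors, even for logistic maps with the half-step rule. At $\epsilon=1$, the uniform sequence $1,1,0,1,1,0,\dots$ solves Eq.~(\ref{delayed}). Two consecutive steps evaluate $f$ at its critical point $1/2$, so the monodromy matrix of every mode vanishes. By the implicit function theorem, the cycle persists for $\epsilon$ near $1$. It attracts the history $(1,1)$, so it stays in the invariant interval $[0,1]$. By continuity, uniformly in $a\in[-1,1]$, it is stable on every network. On large rings with $\alpha<2$, this CS state of period three coexists with the stable fixed point, and it has no asynchronous counterpart.

\section{Final remarks}

For symmetric networks, the asynchronous stability domain contains the domains of all delay kernels. It is reached with memory $m$ precisely under the conditions of statement (ii). The half-step rule of Ref.~\cite{GA} reproduces the logistic phase diagram because $s=2$ lies at the very limit allowed by Eq.~(\ref{half}). Steeper maps require a memory that grows as $(\pi/2)\sqrt s$, and the kernels (\ref{kernel}) attain the minimum.

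The lower bound on the memory uses only the uniform mode. It therefore persists if the local term is also delayed or, on a ring, if the kernel depends on the distance. It concerns kernels that serve a range of maps or of networks, and does not exclude a shorter kernel tuned to one map on one network.

Our results concern linear stability, and the period-three example shows that the attractors of the two schemes can differ. Directed couplings are not covered, since the energy identity (\ref{energy}) requires symmetry.

\end{document}
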